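\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\FU}{\mathbf U}
\newcommand{\FH}{\mathbf H}
\newcommand{\Ff}{\mathbf f}
\newcommand{\Fg}{\mathbf g}
\newcommand{\Fp}{\mathbf p}
\newcommand{\Fq}{\mathbf q}
\newcommand{\Fv}{\mathbf v}
\newcommand{\sa}{\mathsf a}
\newcommand{\fD}{\mathfrak D}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
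\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Unforced steady MHD boundary layers]{Validity of Prandtl expansions for unforced steady MHD flows over a no-slip wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional steady incompressible MHD system, without external forces, near a motionless and perfectly conducting no-slip wall. Given an ideal flow and a matching Prandtl layer with nonvanishing tangential magnetic field, we construct exact solutions that agree with the Prandtl expansion up to $O(\sqrt\vep)$ in $L^\infty$. Both profiles may depend on the tangential variable, their amplitude and the length of the wall are arbitrary, and the velocity need not be positive or monotone. The magnetic field need not dominate the velocity: the layer may cross the Alfv\'en speed transversally, in one flow direction. This covers the Greenspan--Carrier layer, the magnetic counterpart of the Blasius flow. The proof combines a subelliptic estimate across the Alfv\'en curves with a Carleman estimate for a forward-backward parabolic system.
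\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the limit $\vep\to0$ for the steady MHD system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\FU\cdot\nabla\FU+\nabla P-\FH\cdot\nabla\FH=\mu\vep\Delta\FU,\\
&\FU\cdot\nabla\FH-\FH\cdot\nabla\FU=\ka\vep\Delta\FH,\\
&\nabla\cdot\FU=\nabla\cdot\FH=0
\end{aligned}\right.
\end{equation}
in $\Omega=\{0<x<L,\ 0<y<y_*(x)\}$, where $y_*$ is smooth and positive on $[0,L]$. The unknowns are the velocity $\FU=(u,v)$, the magnetic field $\FH=(h,g)$ and the total pressure $P$. The constants $\mu,\ka>0$ are fixed. The bottom $\{y=0\}$ is a perfectly conducting wall at rest:
\begin{equation}\label{bc}
\FU|_{y=0}=(\pa_yh,g)|_{y=0}=\mathbf 0.
\end{equation}
The other three sides only delimit the region of observation.

Prandtl's theory \cite{P} predicts that the solution is close to an ideal flow $(\FU^I,\FH^I,P^I)$ away from the wall. Near the wall it should be close to $(u^p,\sqrt\vep v^p,h^p,\sqrt\vep g^p)(x,Y)$, where $Y=y/\sqrt\vep$ and
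\begin{equation}\label{prandtl}
\left\{\begin{aligned}
&u^p\pa_xu^p+v^p\pa_Yu^p-h^p\pa_xh^p-g^p\pa_Yh^p+\pa_xP^I(x,0)=\mu\pa_Y^2u^p,\\
&v^ph^p-u^pg^p=\ka\pa_Yh^p,\qquad \pa_xu^p+\pa_Yv^p=\pa_xh^p+\pa_Yg^p=0,\\
&(u^p,v^p,g^p)|_{Y=0}=\mathbf 0,\qquad (u^p,h^p)|_{Y=\infty}=(u^I,h^I)(x,0).
\end{aligned}\right.
\end{equation}
The induction equation is written here in integrated form, and it implies $\pa_Yh^p|_{Y=0}=0$. The basic question is whether the solutions of \eqref{prandtl} describe actual solutions of \eqref{mhd}.

We first recall what is known for the steady Navier--Stokes equations. Guo and Nguyen \cite{GN} justified the expansion over a moving plate, and G\'erard-Varet and Maekawa \cite{GM} proved the stability of forced shear layers. The unforced problem on a plate at rest, which includes the Blasius flow, was solved by Guo and Iyer \cite{GI} on short intervals. Longer intervals were treated by Gao and Zhang \cite{GZ}, and the half line by Iyer and Masmoudi \cite{IM1}. For the mixed-type problems caused by reversed flow, see \cite{DMR,IM2}.

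For unsteady MHD, a tangential magnetic field stabilizes the layer \cite{GP,LXY1}, and Liu, Xie and Yang \cite{LXY2} used this to justify the expansion in Sobolev spaces. The steady theory is less complete. Ding, Lin and Xie \cite{DLX} treated a moving plate when the velocity exceeds the field throughout the layer; see \cite{BS,DJL1} for extensions. Ding, Ji and Lin \cite{DJL2} obtained a global-in-$x$ result for a weak layer on a moving plate, and left the plate at rest as an open problem. Gao, Lin and Zhao \cite{GLZ} recently constructed flows near a rigid rotation in a disk. For a wall at rest, the closest result is that of Liu, Yang and Zhang \cite{LYZ}. They proved the stability of $x$-periodic shear layers $(U_s,H_s)(Y)$ that are maintained by a force of order one. They assume $|H_s|>|U_s|$ everywhere, and a smallness condition involving the period and the amplitude.

These results do not reach the classical solution of \eqref{prandtl}, found by Greenspan and Carrier \cite{GC}; see also \cite{Gl,SW}. Its outer flow is uniform, $\FU^I=(U_\infty,0)$ and $\FH^I=(H_\infty,0)$ with $0<H_\infty<U_\infty$. The layer is $(u^p,h^p)=(F',B')(Y/\sqrt{2x})$, where
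\begin{equation}\label{GC}
\begin{gathered}
\mu F'''+FF''-BB''=0,\qquad \ka B''+FB'-F'B=0,\\
F(0)=F'(0)=B(0)=0,\qquad (F',B')(\infty)=(U_\infty,H_\infty).
\end{gathered}
\end{equation}
The field dominates at the wall and the velocity dominates outside. Hence there is an \emph{Alfv\'en curve} $\{u^p=h^p\}$, across which one of the two parabolic modes of \eqref{prandtl} reverses its direction of propagation. Because of the no-slip condition, this happens whenever the outer flow is faster than the Alfv\'en speed and the field does not vanish at the wall.

Our purpose is to justify the expansion for general solutions of \eqref{prandtl}, including this one.

\medskip
{\bf Assumptions:}
\begin{itemize}
\item $(\FU^I,\FH^I,P^I)\in C^\infty(\overline\Omega)$ solves \eqref{mhd} with $\vep=0$. Both fields are tangent to the wall, the curve $y=y_*(x)$ is a line of $\FH^I$, and
\begin{equation}\label{A1}
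h^I>0,\qquad |u^I|\ne h^I\qquad\text{in }\overline\Omega.
\end{equation}
\item $(u^p,v^p,h^p,g^p)$ is a smooth solution of \eqref{prandtl} on $[0,L]\times[0,\infty)$. The functions $u^b=u^p-u^I(x,0)$ and $h^b=h^p-h^I(x,0)$, with all their derivatives, decay faster than any power of $Y$. Moreover,
\begin{gather}
h^p>0,\qquad u^p+h^p>0,\label{A2}\\
\pa_Y(u^p-h^p)\ne0\quad\text{wherever }u^p=h^p.\label{A3}
\end{gather}
\end{itemize}
For small $\gamma>0$ let $\Omega_\gamma=\{\gamma<x<L-\gamma,\ 0<y<y_*(x)-\gamma\}$. The main result is the following.

\begin{theorem}\label{thm}
Under the above assumptions, for every $\gamma>0$ there are $\vep_0,C>0$ with the following property. For each $\vep\in(0,\vep_0)$, the system \eqref{mhd}--\eqref{bc} has a solution $(\FU^\vep,\FH^\vep,P^\vep)\in C^\infty(\overline{\Omega_\gamma})$ whose remainder
\[
\mathbf R^\vep=(\FU^\vep,\FH^\vep)-(\FU^I,\FH^I)(x,y)-(u^b,0,h^b,0)\Big(x,\frac y{\sqrt\vep}\Big)
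\]
satisfies
\begin{equation}\label{est}
\|\mathbf R^\vep\|_{L^\infty(\Omega_\gamma)}+\vep^{1/4}\|\pa_y\mathbf R^\vep\|_{L^2(\Omega_\gamma)}\le C\sqrt\vep.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $(F,B)$ solve \eqref{GC} with $F''(0)>0$, $B'(0)>0$ and $H_\infty<U_\infty$. On any rectangle $[x_0,x_1]\times[0,y_0]$ with $x_0>0$, and for small $\vep$, there is a smooth solution of \eqref{mhd}--\eqref{bc} with
\[
\Big|u^\vep-F'\Big(\frac y{\sqrt{2\vep x}}\Big)\Big|+\Big|h^\vep-B'\Big(\frac y{\sqrt{2\vep x}}\Big)\Big|+|v^\vep|+|g^\vep|\le C\sqrt\vep.
\]
Such profiles exist for all $\mu,\ka$ if $H_\infty/U_\infty>0$ is small enough, and for every ratio $H_\infty/U_\infty\in(0,1)$ if $\mu=\ka$.
\end{corollary}

\begin{remark}
To our knowledge, this is the first justification of the steady MHD Prandtl expansion for unforced, $x$-dependent layers on a no-slip wall at rest. It differs from \cite{LYZ} in three respects.
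\begin{itemize}
\item[(a)] There is no force, and neither the outer flow nor the layer has to be a shear flow. The pressure gradient may have either sign.
\item[(b)] Neither the length nor the amplitude is restricted.
\item[(c)] The condition $h^p>|u^p|$ is the special case of \eqref{A2}--\eqref{A3} with no Alfv\'en curve. In general the field may be arbitrarily weak. No condition is placed on the wall shear, and reversed flow is allowed up to the Alfv\'en speed.
\end{itemize}
By the symmetries $\FH\mapsto-\FH$ and $x\mapsto L-x$, the choice of signs in \eqref{A2} is only a normalization.
\end{remark}

\begin{remark}
Theorem \ref{thm} starts from a given solution of \eqref{prandtl}. The values of $(\FU^\vep,\FH^\vep)$ on the three artificial sides are produced by the construction and are not prescribed in advance. In particular, unlike \cite{LYZ}, we make no uniqueness statement. Degenerate Alfv\'en points and zeros of $h^p$ are not covered.
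\end{remark}

We now describe the main ingredients of the proof.
\begin{itemize}
\item[(a)] \underline{Flux coordinates}. We use the magnetic flux as the normal variable, as was done for the boundary layer equations in \cite{HLY,LXY1}, but we apply this change to the full system \eqref{mhd}. The perturbations are then the good unknowns of \cite{LXY2,LYZ}, and no coefficient of size $\vep^{-1/2}$ appears, even in the nonlinear terms.
\item[(b)] \underline{Estimate across the Alfv\'en curves}. The energy of \cite{LYZ} has the weight $G=h^2-u^2$, which now changes sign. We use it only where $G>0$. Testing the momentum equation with the displacement of the field lines gives a second identity, whose weight is $u$. By \eqref{A2}, the two identities together control the whole dissipation. This leads to a subelliptic estimate at high tangential frequencies, uniform in $\vep$.
\item[(c)] \underline{Arbitrary length}. At low frequencies the problem splits into an elliptic equation for the outer flow and a forward-backward parabolic system. We solve the latter by duality, using a Carleman estimate in the spirit of the backward uniqueness theorems of \cite{AN,LM}. Since the coefficient of $\pa_x$ is indefinite and degenerate, the estimate is carried out in $H^{-1}$ and completed by a multiplier at the Alfv\'en curves.
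\item[(d)] \underline{Loss of derivatives}. The resulting right inverse loses $2/5$ of a derivative, but only up to the frequency $\vep^{-1}$, beyond which the system is elliptic. The loss therefore costs $\vep^{-2/5}$. This is beaten by the size $\vep^{1/2}$ of the residual.
\end{itemize}

Section 2 introduces the coordinates and the approximate solution. Section 3 solves the linearized problem. Theorem \ref{thm} is proved in Section 4, and Corollary \ref{cor} in the Appendix.

\medskip
{\bf Notations.} We set $\nu=\sqrt\vep$ and always assume that $\nu$ is small. The constants $c,C$, and those implied by $\lesssim$, $\sim$ and $O(\cdot)$, do not depend on $\nu$. A function is \emph{uniformly smooth} if each of its derivatives is bounded independently of $\nu$. We write $\langle z\rangle=(1+z^2)^{1/2}$, and fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. The norm and inner product of $L^2(0,Z)$, with $Z$ defined below, are $\|\cdot\|$ and $(\cdot,\cdot)$.

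\section{Flux coordinates}

\subsection{Reformulation}
Write $\FU=(\phi_y,-\phi_x)$ and $\FH=(\psi_y,-\psi_x)$. It suffices to solve the momentum equation together with
\begin{equation}\label{scalar}
\FU\cdot\nabla_{x,y}\psi=\ka\vep\Delta\psi,\qquad (\phi,\phi_y,\psi)|_{y=0}=\mathbf 0.
\end{equation}
Indeed, \eqref{scalar} implies the induction equation by differentiation, and it gives $\psi_{yy}=0$ on the wall.

We take $x$ and $z=\psi/\nu$ as coordinates, and look for $y=\nu Y(x,z)$ and $\phi=\nu\Phi(x,z)$ with $Y_z>0$. From now on $\pa_x$ is taken at fixed $z$, and
\[
\nabla=(\pa_1,\pa_2)=(\nu\pa_x,\pa_z),\qquad \dv=\nabla\cdot,\qquad V=(\nabla Y,\nabla\Phi)\in\R^4.
\]
The physical fields are smooth functions of $V$:
\begin{equation}\label{fields}
h=1/Y_z,\qquad \FH=h\,(1,\pa_1Y),\qquad \FU=\Phi_z\FH-(0,\pa_1\Phi).
\end{equation}
Introduce the matrices
\[
\sa=\begin{pmatrix}Y_z&-\pa_1Y\\-\pa_1Y&h(1+(\pa_1Y)^2)\end{pmatrix},\qquad
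\mathsf E=\begin{pmatrix}0&-Y_z\\1&\pa_1Y\end{pmatrix}.
\]
The first is positive definite with determinant one. By the chain rule, for scalars $f$ and vectors $\Fv$,
\begin{equation}\label{chain}
\begin{gathered}
\FH\cdot\nabla_{x,y}=h\pa_x,\qquad \FU\cdot\nabla_{x,y}=u\pa_x-h\Phi_x\pa_z,\qquad \vep\Delta f=h\dv(\sa\nabla f),\\
\nu\,\mathsf E\,(\pa_yf,-\pa_xf|_y)^T=\sa\nabla f,\qquad \dv(\mathsf E\Fv)=\nu h^{-1}\operatorname{curl}_{x,y}\Fv,
\end{gathered}
\end{equation}
where $\operatorname{curl}_{x,y}\Fv=\pa_yv_1-\pa_xv_2|_y$. In particular, the scaled current $j=\nu\Delta\psi$ and vorticity $\omega=\nu\Delta\phi$ are
\begin{equation}\label{jomega}
j=-h^2\,\sa:\nabla^2Y,\qquad \omega=h\,\sa:\nabla^2\Phi+\Phi_zj.
\end{equation}
The equation in \eqref{scalar} becomes $-h\Phi_x=\ka j$. We insert this into the transport term of the momentum equation, and obtain the system
\begin{equation}\label{sys}
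\dv\CM=0,\qquad \Phi_x-\ka h\,\sa:\nabla^2Y=0,\qquad (Y,\Phi,\Phi_z)|_{z=0}=\mathbf 0,
\end{equation}
where
\[
\CM=\mathsf E\big(u\pa_x\FU-h\pa_x\FH+\ka j\pa_z\FU\big)-\mu\,\sa\nabla\omega.
\]

We use a weak form of \eqref{sys}. A \emph{triple} $\Ff=(f^0,f^1,f^2)$ consists of a vector, a $2\times2$ matrix and a scalar. We write $\Ff\simeq\Fg$ if $f^2=g^2$ and
\[
\dv(f^0-\dv f^1)=\dv(g^0-\dv g^1)
\]
in the sense of distributions. Since $\sa\nabla\omega=\dv(\omega\sa)-\omega\dv\sa$, the equations in \eqref{sys} read $\CN(Y,\Phi)\simeq0$, where
\begin{equation}\label{N}
\CN(Y,\Phi)=\Big(\mathsf A(V)\pa_xV+\mathsf Q(V)(\nabla V,\nabla V),\ \ \mathsf B(V)\nabla V,\ \ \Phi_x+\mathsf C(V)\nabla V\Big).
\end{equation}
Here $\mathsf A(V)\pa_xV=\mathsf E(u\pa_x\FU-h\pa_x\FH)$, $\mathsf B(V)\nabla V=\mu\omega\sa$ and $\mathsf C(V)\nabla V=\ka j/h$, while $\mathsf Q(V)$ is bilinear. The coefficients $\mathsf A,\mathsf Q,\mathsf B,\mathsf C$ are smooth on $\{Y_z>0\}$ and do not depend on $\nu$.

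\subsection{Approximate solution}
The quantity $v^Ih^I-u^Ig^I$ is constant and vanishes on the wall. Hence $\FU^I=w(\psi^I)\FH^I$ for a function $w$. By \eqref{A1}, $w^2\ne1$, and the ideal flow is described by smooth functions $y^I(x,\psi)$ and $\phi^I(\psi)=\int_0^\psi w$ on $[0,L]\times[0,\psi_*]$. Put
\[
\bar\nabla=(\pa_x,\pa_\psi),\qquad V^I=(\bar\nabla y^I,0,w),\qquad Z=\psi_*/\nu.
\]

Take any function $y(x,\psi)$ with $y_\psi>0$, and let $V=(\bar\nabla y,0,w)$. The corresponding fields satisfy $\FU=w\FH$. So the curl of $\FU\cdot\nabla_{x,y}\FU-\FH\cdot\nabla_{x,y}\FH$ equals $h\pa_x(w\Delta\phi-\Delta\psi)$. By \eqref{chain} and \eqref{jomega} with $\nu=1$,
\begin{equation}\label{GS}
\bar\nabla\cdot\big(\mathsf A(V)\pa_xV\big)=\pa_x\mathcal S(y),\qquad
\mathcal S(y)=(1-w^2)h^2\sa:\bar\nabla^2y+ww'h\,\sa_{22}.
\end{equation}
In particular $\pa_x\mathcal S(y^I)=0$. The linearization $\CG$ of $\mathcal S$ at $y^I$ is elliptic and has no term of order zero. We extend its coefficients periodically in $x$, with a period larger than $L$, keeping these two properties. By the maximum principle and elliptic regularity, the Dirichlet problem for $\CG$ in the periodic strip $0<\psi<\psi_*$ is uniquely solvable. For zero boundary data, $\CG^{-1}$ maps $H^m_xL^2_\psi$ to $H^m_xH^2_\psi$ for every integer $m\ge0$.

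Next, let $Y^p(x,\cdot)$ be the inverse of $Y\mapsto\int_0^Yh^p$, and let $\Phi^p=\int_0^{Y^p}u^p\,dY$. Then
\[
Y^p=\frac z{h^I(x,0)}+d(x)+Y^b(x,z),\qquad \Phi^p=w(0)z+d_0+\Phi^b(x,z),
\]
where $Y^b$ and $\Phi^b$ decay rapidly with all derivatives. The system \eqref{prandtl} says that, for $\nu=0$ and $V=V^p:=(0,Y^p_z,0,\Phi^p_z)$,
\begin{equation}\label{prandtl2}
\CM=\big(0,-\pa_xP^I(x,0)\big),\qquad \Phi^p_x+\mathsf C(V^p)\nabla V^p=0.
\end{equation}
Letting $z\to\infty$ in the second identity shows that $d_0$ is constant.

Let $y^1(x,\psi)$ be a smooth solution of $\CG y^1=0$ with $y^1(x,0)=d(x)$. Let $\phi^2(x,\psi)$ be a primitive in $x$ of $-\ka\Delta\psi^I/h^I$. We define
\begin{align*}
Y^a&=\nu^{-1}y^I(x,\nu z)+y^1(x,\nu z)+Y^b(x,z),\\
\Phi^a&=\nu^{-1}\phi^I(\nu z)+d_0+\Phi^b(x,z)+\nu(1-\chi(z))\phi^2(x,\nu z)
\end{align*}
on $[0,L]\times[0,Z]$. These functions satisfy the boundary conditions in \eqref{sys}. Set $V^a=(\nabla Y^a,\nabla\Phi^a)$ and $\varpi=\langle z\rangle^{-2}+\nu$. Then $V^a$ is uniformly smooth and, with all derivatives,
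\begin{equation}\label{decay}
V^a-V^I(x,\nu z)=O(\varpi),\qquad \nabla V^a=O(\varpi).
\end{equation}

\begin{lemma}\label{lem:res}
$\CN(Y^a,\Phi^a)\simeq\mathbf r$, where $\mathbf r=O(\nu\varpi)$ with all derivatives. In particular $\|\pa_x^m\mathbf r\|\lesssim\nu$ for every $m$.
\end{lemma}
\begin{proof}
Let $V^o=(\bar\nabla(y^I+\nu y^1),0,w)(x,\nu z)$ and $V^b=(0,Y^b_z,0,\Phi^b_z)$. Then $V^a=V^o+V^b+O(\nu\varpi)$.

The expressions $\CM$ and $\mathsf C(V)\nabla V$ are smooth functions of $\nu$, of $V$ and of its derivatives. The difference between their values at $V^o+V^b$ and at $V^o$ decays rapidly in $z$. Since $V^o=V^I(x,0)+O(\nu\langle z\rangle)$, this difference changes only by $O(\nu\varpi)$ if we set $\nu=0$ and replace $V^o$ by $V^I(x,0)$. After this replacement, by \eqref{prandtl2} and its limit as $z\to\infty$, the difference is $0$ for $\CM$ and $-\Phi^b_x$ for $\mathsf C(V)\nabla V$.

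At $V^o$ we have $\mathsf C(V^o)\nabla V^o=-\nu\phi^2_x+O(\nu^2)$. Thus the second equation of \eqref{sys} holds up to $O(\nu\varpi)$. Also $\CM=\mathsf A(V^o)\pa_xV^o+O(\nu^2)$ at $V^o$. By \eqref{GS}, the first term becomes divergence free after we subtract $\big(0,\int_0^\psi\pa_x\mathcal S(y^I+\nu y^1)\big)$. This vector is $O(\nu^2)$ because $\CG y^1=0$. The last assertion follows from $Z\sim\nu^{-1}$.
\end{proof}

Until the end of Section 3, the symbols $u,h,\sa$ denote the quantities computed from $V^a$, and
\[
G=h^2-u^2.
\]
On bounded intervals of $z$, the pair $(u,h)$ converges smoothly to the Prandtl layer as $\nu\to0$. For large $z$ it is close to the ideal flow. Note that $u^I+h^I>0$ in $\overline\Omega$, by \eqref{A1}, \eqref{A2} and connectedness. Therefore
\begin{equation}\label{pos}
h\ge c,\qquad u+h\ge c,\qquad u|_{z=0}=0.
\end{equation}
By \eqref{A1} and \eqref{A3}, for each $x$ the zeros $z_1,z_2,\dots$ of $G$, if any, lie in a fixed interval $[c,C]$. They are separated from each other by a fixed distance, and
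\begin{equation}\label{zeros}
|G_z(z_i)|\ge c,\qquad |G|\sim\min\{1,\ \min_i|z-z_i|\}.
\end{equation}

\section{Linear solvability}
We look for a solution of the form $Y=Y^a-\xi$, $\Phi=\Phi^a+\vp$, and write
\[
X=(\vp,\xi),\qquad W=V-V^a=(-\nabla\xi,\nabla\vp).
\]
Let $\CL=(\CL^0,\CL^1,\CL^2)$ be the linearization of $\CN$ at $(Y^a,\Phi^a)$. By \eqref{N} and \eqref{decay},
\begin{equation}\label{L1}
\begin{aligned}
\CL^0X&=\mathsf A(V^a)\pa_xW+(\mathsf A'(V^a)W)\pa_xV^a+c_1\nabla W+c_2W,\\
\CL^1X&=\mathsf B(V^a)\nabla W+c_3W,\qquad \CL^2X=\vp_x+\mathsf C(V^a)\nabla W+c_4W,
\end{aligned}
\end{equation}
where $c_i=O(\varpi)$ with all derivatives. From \eqref{fields}, the variations of the fields satisfy $\mathsf E\,\delta\FH=h\,\sa\nabla\xi$ and $\mathsf E\,\delta\FU=\sa(\nabla\vp+u\nabla\xi)$. Together with \eqref{jomega}, this gives the principal part:
\begin{equation}\label{L2}
\begin{aligned}
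\CL^0X&=\sa\,(u\nabla\vp_x-G\nabla\xi_x)+O(W,\nabla W),\\
\CL^1X&=\mu h\,\big(\sa:(\nabla^2\vp+u\nabla^2\xi)\big)\,\sa+O(W),\\
\CL^2X&=\vp_x+\ka h\,\sa:\nabla^2\xi+O(W).
\end{aligned}
\end{equation}
Here $O(\cdot)$ denotes linear terms with uniformly smooth coefficients.

Fix an interval $I\Subset(0,L)$, and let $\|\cdot\|_s$ be the norm of $H^s(I;L^2(0,Z))$. We define the spaces $\CX_s$ and $\CF_s$ by the norms
\[
\|X\|_{\CX_s}=\|W\|_{s+\frac12}+\|\nabla W\|_s+\|\vp_x\|_s,\qquad
\|\Ff\|_{\CF_s}=\|f^0\|_{s-\frac12}+\|f^1\|_s+\|f^2\|_s.
\]
Elements of $\CX_s$ are required to satisfy $\xi=\vp=\vp_z=0$ at $z=0$. No condition is imposed on the other sides.

\begin{proposition}\label{prop}
For $s=1,2$ and small $\nu$, there is a linear operator $\CR_s:\CF_s\to\CX_s$ such that $\CL\CR_s\Ff\simeq\Ff$ in $I\times(0,Z)$ and
\begin{equation}\label{linest}
\|\CR_s\Ff\|_{\CX_{s-2/5}}+\nu^{4/5}\|\CR_s\Ff\|_{\CX_s}\le C\|\Ff\|_{\CF_s}.
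\end{equation}
\end{proposition}
The proof occupies the next three subsections.

\subsection{Estimate on low modes}
We begin with the parabolic system that governs functions varying slowly in $x$. Let
\[
\CH=\{\Fp\in H^1(0,Z)^2:\ p_1(0)=0,\ \Fp(Z)=0\}
\]
with the $H^1$ norm $|\cdot|_\CH$, and let $K=1-\pa_z^2:\CH\to\CH^*$ be the Riesz isomorphism. With $\varrho=\sa_{22}$, consider
\[
\CP=A\pa_x+K+B_1\pa_z+B_0,\qquad
A=\frac1{h\varrho}\begin{pmatrix}u/\mu&-h/\sqrt{\mu\ka}\\-h/\sqrt{\mu\ka}&u/\ka\end{pmatrix},
\]
where $B_0,B_1$ are uniformly smooth real matrices. Note that $\det A=-G/(\mu\ka h^2\varrho^2)$.

\begin{lemma}\label{lem:carl}
Let $m\ge0$ be an integer and $I_1\Subset(0,L)$. There is a linear map $\Fg\mapsto\Fp$, bounded from $H^m(0,L;\CH^*)$ to $H^m(I_1;\CH)$ uniformly in $\nu$, such that $\CP\Fp=\Fg$.
\end{lemma}
\begin{proof}
For fixed $x$ and $\Fv\in\CH$ we have
\begin{equation}\label{interp}
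\|A\Fv\|^2\lesssim|A\Fv|_{\CH^*}|\Fv|_\CH,\qquad \|\Fv\|^2\lesssim\|A\Fv\|\,|\Fv|_\CH.
\end{equation}
The first inequality follows from $\|f\|^2\lesssim\|f\|_{H^{-1}}\|f\|_{H^1}$, which needs no boundary condition on $f$. For the second, let $r>0$ be small. By \eqref{zeros}, $|\Fv|\lesssim r^{-1}|A\Fv|$ outside the $r$-neighborhoods of the $z_i$. Poincar\'e's inequality on the $2r$-neighborhoods then gives $\|\Fv\|\lesssim r^{-1}\|A\Fv\|+r|\Fv|_\CH$, and we optimize in $r$.

\medskip
\underline{Step 1: Carleman estimate}. The adjoint is $\CP^*\Fq=-(A\Fq)_x+K\Fq+T\Fq$, where $\langle T\Fq,\Fp\rangle=(\Fq,B_1\Fp_z+B_0\Fp)$. Hence $|T\Fq|_{\CH^*}\lesssim\|\Fq\|$. Let $\Fq\in C_c^\infty(0,L;\CH)$. For a large constant $\beta$, set
\[
\Fv=\exp(e^{\beta x})\,\Fq,\qquad \tau=\beta e^{\beta x},\qquad
\CE(x)=|(K+\tau A)\Fv|_{\CH^*}^2+\beta\tau|A\Fv|_{\CH^*}^2.
\]
Thus $\tau\ge\beta$ and $\tau'=\beta\tau$. We expand the square in $\CH^*$ and integrate by parts in $x$. Since $A$ is symmetric,
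\[
\int_0^L\big|-(A\Fv)_x+(K+\tau A)\Fv\big|^2_{\CH^*}dx=\int_0^L\Big(|(A\Fv)_x|_{\CH^*}^2+\CE-(A_x\Fv,\Fv)\Big)dx.
\]
Consequently, with a constant independent of $\beta$,
\begin{equation}\label{c1}
\int_0^L\CE\,dx\lesssim\int_0^L\Big(\big|\exp(e^{\beta x})\CP^*\Fq\big|_{\CH^*}^2+\|\Fv\|^2\Big)dx.
\end{equation}
We claim that, for every $x$,
\begin{equation}\label{c2}
\|\Fv\|^2\lesssim\beta^{-1/2}\CE.
\end{equation}

From $K\Fv=(K+\tau A)\Fv-\tau A\Fv$ and \eqref{interp} we get
\begin{equation}\label{c3}
|\Fv|_\CH^2\lesssim\tau\CE/\beta,\qquad \|A\Fv\|^2\lesssim\CE/\beta.
\end{equation}
Split $\Fv=\Fv_1+\Fv_2$ with $\Fv_2=(K+\tau)^{-1}(K+\tau A)\Fv$. Then $|\Fv_2|_\CH^2+\tau\|\Fv_2\|^2\le\CE$. So $\Fv_1$ also satisfies \eqref{c3}, and it solves
\begin{equation}\label{c4}
(K+\tau A)\Fv_1=\tau(1-A)\Fv_2.
\end{equation}
At each $z_i$ we have $u=h$, so $\operatorname{tr}A\ge c$ and $A$ has rank one. A unit vector $e$ in its kernel satisfies $A_ze\cdot e=\pa_z\det A/\operatorname{tr}A$. By \eqref{zeros}, this number is bounded away from zero. Choose a uniformly smooth $\zeta(z)$, supported near the $z_i$, that equals the sign of this number on a fixed neighborhood of each $z_i$. Since $A^{-1}$ is bounded away from the $z_i$, we have pointwise
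\[
c|\Fv_1|^2\le(\zeta A)_z\Fv_1\cdot\Fv_1+C|A\Fv_1|^2.
\]
Multiply \eqref{c4} by $\zeta\pa_z\Fv_1$ and integrate by parts. This gives
\[
\Big|\int(\zeta A)_z\Fv_1\cdot\Fv_1\,dz\Big|\lesssim\tau^{-1}|\Fv_1|_\CH^2+\|\Fv_2\|\,|\Fv_1|_\CH\lesssim\beta^{-1/2}\CE.
\]
Together with \eqref{c3} and $\|\Fv_2\|^2\le\CE/\beta$, this proves \eqref{c2}.

We now fix $\beta$ so large that the last term of \eqref{c1} is absorbed. By \eqref{c3},
\[
\|\Fq\|_{L^2(0,L;\CH)}\lesssim\|\CP^*\Fq\|_{L^2(0,L;\CH^*)}.
\]
The functional $\CP^*\Fq\mapsto\int\langle\Fg,\Fq\rangle dx$ is therefore well defined and bounded. Extend it by zero on the orthogonal complement of the range of $\CP^*$. It is represented by some $\Fp\in L^2(0,L;\CH)$, which depends linearly and boundedly on $\Fg$ and solves $\CP\Fp=\Fg$.

\medskip
\underline{Step 2: Regularity in $x$}. All spaces in this step are local in $x$. Suppose that $\Fp\in H^t\CH$ with $t\ge0$ and $t+\frac15\le m$. Let $\tilde\Fp$ be $\langle D_x\rangle^t\Fp$, with cutoffs in $x$ on both sides of $\langle D_x\rangle^t$. The equation gives $\tilde\Fp\in L^2\CH$ and $(A\tilde\Fp)_x\in L^2\CH^*$. So the difference $\tilde\Fp^r=\tilde\Fp(\cdot+r)-\tilde\Fp$ satisfies $\|A\tilde\Fp^r\|_{L^2\CH^*}\lesssim|r|$. By \eqref{interp},
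\[
\|\tilde\Fp^r\|_{L^2L^2}\lesssim\|A\tilde\Fp^r\|_{L^2\CH^*}^{1/4}\|\tilde\Fp^r\|_{L^2\CH}^{3/4}\lesssim|r|^{1/4}.
\]
Hence $\Fp\in H^{t+1/5}L^2$.

Next, every $\Fq\in H^1\CH$ with compact support in $x$ satisfies the energy inequality $\|\Fq\|_{L^2\CH}\lesssim\|\CP\Fq\|_{L^2\CH^*}+\|\Fq\|_{L^2L^2}$. Apply it to $\langle D_x\rangle^{t+1/5}\langle rD_x\rangle^{-2}\Fp$, again with cutoffs. Uniformly in $r\in(0,1)$, the commutator with $A\pa_x$ is controlled by the norm of $\Fp$ in $H^{t+1/5}L^2$, and the other commutators by its norm in $H^t\CH$. Letting $r\to0$ gives $\Fp\in H^{t+1/5}\CH$. After $5m$ such steps, all with uniform bounds, the lemma follows.
\end{proof}

We can now solve the linearized problem approximately when the data are smooth in $x$.

\begin{lemma}\label{lem:low}
Let $s\in\{1,2\}$. There are an integer $m$ and linear operators $\CR_{\rm low}$ and $\CK_{\rm low}$ such that $\CL\CR_{\rm low}\Ff\simeq\Ff+\CK_{\rm low}\Ff$ in $I\times(0,Z)$, and
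\[
\|\CR_{\rm low}\Ff\|_{\CX_s}+\nu^{-1/2}\|\CK_{\rm low}\Ff\|_{\CF_s}\lesssim\|\Ff\|_{H^m(0,L;L^2)}.
\]
\end{lemma}
\begin{proof}
Every construction below is linear in $\Ff$. We normalize the norm of $\Ff$ to be one, and work on an interval $I_1$ with $I\Subset I_1\Subset(0,L)$. All bounds are in $L^2(I_1\times(0,Z))$. They hold together with any prescribed number of $x$-derivatives if $m$ is large enough.

Call a function $e$ \emph{slow} if $e=O(1)$ and $e_z=O(\nu)$. A slow function is $O(\nu^{1/2})$ in $L^2_xL^\infty_z$, because $\sup_z|e|^2\lesssim\|e\|\|e_z\|+Z^{-1}\|e\|^2$. Therefore
\begin{equation}\label{slow}
\varpi e=O(\nu^{1/2}),\qquad \nabla e=O(\nu).
\end{equation}

\underline{Step 1: The parabolic part}. Given $(a,b)$, set $X^\flat=(\vp,\xi)=\int_0^z(a,b)$ and $W^\flat=(0,-b,0,a)$. Let $\CL_\flat(a,b)$ be the triple obtained from \eqref{L1} by replacing $W$ with $W^\flat$ and $\nabla W$ with $(0,\pa_zW^\flat)$. We want $\Fg:=\CL_\flat(a,b)-\Ff$ to satisfy
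\begin{equation}\label{flat}
g^0_2-\pa_zg^1_{22}=0,\qquad g^2=0.
\end{equation}
We impose $a(0)=a(Z)=b(Z)=0$. Test the first equation with $\vartheta\in H^1_0$. Test the second with $\eta_z$, where $\eta\in H^1$ and $\eta(Z)=0$; such $\eta_z$ fill out all of $L^2$. By \eqref{L2}, and since $(\vp_x,\eta_z)=-(a_x,\eta)$, the principal part of the resulting form is
\[
\big(\varrho(ua_x-Gb_x),\vartheta\big)+\mu\big(h\varrho^2(a_z+ub_z),\vartheta_z\big)-(a_x,\eta)+\ka(h\varrho\,b_z,\eta_z).
\]
For a scalar function $\varsigma(x,z)$ to be chosen, substitute
\[
\Fp=e^\varsigma\big(\sqrt\mu\,(a+ub),\ \sqrt\ka\,hb\big),\qquad
\vartheta=\frac{e^\varsigma q_1}{\sqrt\mu\,h\varrho^2},\qquad \eta=\frac{e^\varsigma q_2}{\sqrt\ka\,\varrho}.
\]
Since $u=0$ on the wall, the boundary conditions become $\Fp,\Fq\in\CH$. The full form becomes
\[
(A\Fp_x,\Fq)+(\Fp_z,\Fq_z)+(B_1\Fp_z+B_0\Fp,\Fq)+\big((B_2-\varsigma_z)\Fp,\Fq_z\big),
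\]
where $B_2$ does not depend on $\varsigma$. Take $\varsigma=z\chi(z)(B_2)_{22}(x,0)$. Then the last term can be integrated by parts with no boundary contribution. Hence \eqref{flat} is equivalent to an equation of the type treated in Lemma \ref{lem:carl}. We obtain a solution with $a,b,a_z,b_z=O(1)$, and then $\Fg=O(1)$. The equation $g^2=0$ gives $\vp_x=O(1)$.

\medskip
\underline{Step 2: The error is slow}. Since $Z\sim\nu^{-1}$, the function $\nu\int_0^ze$ is slow whenever $e=O(1)$. Thus the vector $W$ associated with $X^\flat$ differs from $W^\flat$ by the slow vector $(-\nu\xi_x,0,\nu\vp_x,0)$. Also $\nabla W-(0,\pa_zW^\flat)=O(\nu)$. So $X^\flat$ is bounded in $\CX_s$. Put
\[
\CL_IW=\mathsf A(V^I)\pa_xW+(\mathsf A'(V^I)W)\pa_xV^I,\qquad V^I=V^I(x,\nu z).
\]
This operator maps slow vectors to slow vectors. By \eqref{L1}, \eqref{decay} and \eqref{slow},
\[
\CL X^\flat=\Ff+\Fg+\big(\CL_I(W-W^\flat),0,0\big)+O(\nu^{1/2}).
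\]
Moreover, \eqref{flat} shows that $\Fg\simeq(g,0,0)$ with
\[
g=\Big(-\pa_1g^1_{11},\ \int_0^z\pa_1g^0_1\,dz-\pa_1(g^1_{12}+g^1_{21})\Big),
\]
and $g$ is slow up to $O(\nu)$. Hence $\CL X^\flat\simeq\Ff+(e,0,0)+O(\nu^{1/2})$ with a slow vector $e$.

\medskip
\underline{Step 3: The elliptic part}. Write $e=\tilde e(x,\nu z)$, so that $\tilde e=O(\nu^{1/2})$ in $L^2_xH^1_\psi$. Cut off $\int^x\bar\nabla\cdot\tilde e\,dx$ outside a neighborhood of $I$, and solve
\[
\CG\tilde\xi=\int^x\bar\nabla\cdot\tilde e\,dx
\]
with zero Dirichlet data. Then $\tilde\xi=O(\nu^{1/2})$ in $L^2_xH^2_\psi$. For $X^o=(0,\nu^{-1}\tilde\xi(x,\nu z))$, the vector $W^o=(-\bar\nabla\tilde\xi,0,0)$ is slow. So $X^o$ is bounded in $\CX_s$, and as before
\[
\CL X^o=(\CL_IW^o,0,0)+O(\nu^{1/2}).
\]
Linearizing \eqref{GS} gives $\bar\nabla\cdot\CL_IW^o=-\pa_x\CG\tilde\xi=-\bar\nabla\cdot\tilde e$ over $I$. We may therefore take $\CR_{\rm low}\Ff=X^\flat+X^o$.
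\end{proof}

\subsection{Estimate on high modes}
Fix $x\in[0,L]$, and replace $\pa_x$ by $ik$ with $k\in\R$. In this frozen problem,
\[
\alpha=\nu k,\qquad \nabla=(i\alpha,\pa_z),\qquad \fD=\dv(\sa\nabla\,\cdot\,),\qquad {}'=\pa_z.
\]
Let $\mathsf T=\{\theta\in H^2\cap H^1_0(0,Z):\theta'(0)=0\}$. We seek $\vp\in\mathsf T$ and $\xi\in H^2\cap H^1_0$ such that
\begin{equation}\label{frozen}
\CB(\theta)=0\quad\text{for all }\theta\in\mathsf T,\qquad ik\vp+\ka h\fD\xi=f^2,
\end{equation}
where
\[
\CB(\theta)=ik\big(\sa(u\nabla\vp-G\nabla\xi),\nabla\theta\big)+\mu\big(h(\fD\vp+u\fD\xi),\fD\theta\big)-(f^0,\nabla\theta)-(f^1,\nabla^2\theta).
\]
The relevant norms are
\[
|X|_k=|k|^{1/2}\|W\|+\|\nabla W\|+|k|\|\vp\|,\qquad S=|k|^{-1/2}\|f^0\|+\|f^1\|+\|f^2\|.
\]
The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:frozen}
There is $k_*$, independent of $x$ and $\nu$, such that for $|k|\ge k_*$ the problem \eqref{frozen} has a unique solution, and
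\begin{equation}\label{sub}
|X|_k\lesssim\min\{|k|,\nu^{-2}\}^{2/5}\,S.
\end{equation}
\end{lemma}
\begin{proof}
Without the terms containing the factor $ik$, the problem is triangular and uniquely solvable. Those terms are a compact perturbation. So it suffices to prove \eqref{sub} as an a priori estimate. By conjugation we may assume $k>0$. Set
\begin{gather*}
N=\|W\|,\qquad D=\|\fD\vp\|+\|\fD\xi\|,\qquad M=\big\||G|^{1/2}\nabla\xi\big\|,\\
Q=D+k^{1/2}(M+\|\nabla\vp\|),\qquad \delta=k^{-1/3},\qquad \ell=\log k.
\end{gather*}
For $f\in H^2\cap H^1_0$ we have $\|\nabla f\|^2\lesssim\|\fD f\|\|f\|$ and $\alpha\|f\|\le\|\nabla f\|$. Solving also for $f''$ in the definition of $\fD f$, we get
\begin{equation}\label{ell}
\alpha\|\nabla f\|\lesssim\|\fD f\|,\qquad \|\nabla^2f\|\lesssim\|\fD f\|+\|\nabla f\|.
\end{equation}
Let $r>0$ be small. Comparing $\nabla\xi$ with its mean over $r<|z-z_i|<2r$, and using \eqref{zeros}, we find
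\begin{equation}\label{sup}
\sup_{|z-z_i|\le r}|\nabla\xi|\lesssim r^{-1}M+r^{1/2}(D+N).
\end{equation}
With $r=\delta$ this gives $\|\nabla\xi\|\lesssim\delta^{-1/2}M+\delta(D+N)$. Therefore, for large $k$,
\begin{equation}\label{basic}
N\lesssim k^{-1/3}Q,\qquad \|\nabla W\|\lesssim Q,\qquad k\|\vp\|\lesssim D+S,
\end{equation}
where the last bound is the second equation of \eqref{frozen}. Define the error size $E$ by
\[
E^2=k^{1/6}SQ+S^2+k^{-1/3}Q^2.
\]
By \eqref{basic}, we have $N\lesssim E$, and
\[
(N+\|\vp\|+S)(Q+S)+\|f^0\|(N+\|\vp\|)\lesssim E^2.
\]
We use these bounds repeatedly below. Finally, pairing the second equation of \eqref{frozen} with $\fD\vp$ gives
\begin{equation}\label{e0}
k\|\nabla\vp\|^2\lesssim D^2+E^2.
\end{equation}

\underline{Step 1: The identity with weight $G$}. Let $\zeta(z)$ be real and uniformly smooth. We claim that
\begin{equation}\label{e1}
\int\zeta h\big(\mu|\fD\vp|^2+\ka G|\fD\xi|^2\big)dz=O(E^2).
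\end{equation}
Take the real part of $\CB(\zeta\vp)=0$. The source terms are $O(E^2)$, and
\[
\operatorname{Re}\,ik\big(u\sa\nabla\vp,\nabla(\zeta\vp)\big)=O(kN\|\vp\|)=O(E^2).
\]
In the next term we integrate by parts and use $-ik\vp=\ka h\fD\xi-f^2$:
\[
-ik\big(G\sa\nabla\xi,\nabla(\zeta\vp)\big)=\big(\zeta\dv(G\sa\nabla\xi),-ik\vp\big)=\ka\int\zeta hG|\fD\xi|^2dz+O(E^2).
\]
Up to $O(E^2)$, the viscous term is $\mu\int\zeta h|\fD\vp|^2dz+\mu(\zeta uh\fD\xi,\fD\vp)$. By the same substitution,
\[
\ka(\zeta uh\fD\xi,\fD\vp)=ik\big(\nabla(\zeta u\vp),\sa\nabla\vp\big)+O(SD),
\]
whose real part is $O(E^2)$. This proves \eqref{e1}.

\medskip
\underline{Step 2: The wall corrector}. The function $\xi$ is not an admissible test function, because $\xi'(0)$ need not vanish. Put $\lambda=k^{1/2}+\alpha$ and $\theta_0=\xi'(0)\,z\chi(\lambda z)$. We show that
\begin{equation}\label{e2}
|\CB(\theta_0)|\lesssim QE+E^2.
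\end{equation}
Fix $z_0>0$ such that $G\ge c$ on $[0,2z_0]$. Let $\zeta_0$ be a cutoff supported in this interval and equal to one on $[0,z_0]$. Apply \eqref{e1} with $\zeta=\zeta_0^2$, and then \eqref{ell} to $\zeta_0\vp$ and $\zeta_0\xi$. This gives $\|\nabla W\|_{L^2(0,z_0)}\lesssim E$. The definition of $Q$ and \eqref{ell} give $\lambda\|W\|_{L^2(0,z_0)}\lesssim Q$. Hence $W_0=\sup_{[0,z_0]}|W|$ satisfies
\[
\lambda W_0^2\lesssim Q(E+N)\lesssim QE.
\]
The corrector is supported in $[0,1/\lambda]$, where $|\nabla\theta_0|\lesssim W_0$ and $|\nabla^2\theta_0|\lesssim\lambda W_0$. Since $k\le\lambda^2$,
\[
|\CB(\theta_0)|\lesssim\lambda W_0^2+(E+S)\lambda^{1/2}W_0,
\]
and \eqref{e2} follows.

\medskip
\underline{Step 3: The identity with weight $u$}. Since $\xi-\theta_0\in\mathsf T$, we have $\CB(\xi)=\CB(\theta_0)$. Take real parts. The term containing $G$ is purely imaginary. Using the second equation of \eqref{frozen} twice,
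\begin{gather*}
ik(u\sa\nabla\vp,\nabla\xi)=\big(-ik\vp,\dv(u\sa\nabla\xi)\big)=\ka\int hu|\fD\xi|^2dz+O(E^2),\\
\ka\operatorname{Re}(h\fD\vp,\fD\xi)=\operatorname{Re}(\fD\vp,f^2-ik\vp)=\operatorname{Re}(\fD\vp,f^2)=O(E^2).
\end{gather*}
Therefore
\begin{equation}\label{e3}
(\mu+\ka)\int hu|\fD\xi|^2dz=O(QE+E^2).
\end{equation}
Let $\zeta\in[0,1]$ be a smooth function of $u/h$ that equals $1$ for $u/h\le\frac14$ and $0$ for $u/h\ge\frac12$. By \eqref{pos}, $G\ge c$ on the support of $\zeta$. Hence $C\ka\zeta G+(\mu+\ka)u\ge c$ everywhere if $C$ is large. Adding $C$ times \eqref{e1} to \eqref{e3}, we bound $\|\fD\xi\|^2$. Then \eqref{e1} with $\zeta=1$ bounds $\|\fD\vp\|^2$. The result is
\begin{equation}\label{e4}
D^2\lesssim QE+E^2.
\end{equation}

\underline{Step 4: Estimate of $M$}. Let $\mathcal A$ be the union of the $\delta$-neighborhoods of the $z_i$. Choose a smooth $\sigma(z)$ with $\sigma=\operatorname{sgn}G$ outside $\mathcal A$ and $|\sigma^{(n)}|\lesssim\delta^{-n}$ for $n\le2$. Put $\theta=\sigma\xi$. Since $\xi(0)=0$ and the $z_i$ are bounded, the Cauchy--Schwarz inequality and \eqref{zeros} give
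\begin{equation}\label{xi}
\sup_{\mathcal A}|\xi|\lesssim\ell^{1/2}M+\delta^{1/2}N\lesssim\ell^{1/2}k^{-1/2}Q.
\end{equation}
It follows that
\begin{gather*}
\|\nabla\theta\|\lesssim N+\delta^{-1/2}\sup_{\mathcal A}|\xi|\lesssim\ell^{1/2}k^{-1/3}Q,\\
\|\nabla^2\theta\|\lesssim Q+\delta^{-1}N+\delta^{-3/2}\sup_{\mathcal A}|\xi|\lesssim\ell^{1/2}Q.
\end{gather*}
As $\sigma=1$ near the wall, $\CB(\theta)=\CB(\theta_0)$. We write the first term of $\CB(\theta)$ as $-(ik\vp,\dv(u\sa\nabla\theta))$ and use \eqref{basic} and \eqref{e2}. This yields
\begin{equation}\label{e5}
k\big|(G\sa\nabla\xi,\nabla\theta)\big|\lesssim\ell^{1/2}(DQ+E^2)+QE.
\end{equation}
On the other hand, $|G|\lesssim\delta$ on $\mathcal A$. Writing $W_1=\sup_{\mathcal A}|\nabla\xi|$, we get
\[
\operatorname{Re}(G\sa\nabla\xi,\nabla\theta)\ge cM^2-C\delta W_1\big(\delta W_1+\sup_{\mathcal A}|\xi|\big).
\]
By \eqref{sup} with $r=\ell\delta$, we have $k^{1/2}\delta W_1\lesssim\ell^{-1}Q+\ell^{1/2}D$. Combining this with \eqref{xi} and \eqref{e5},
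\begin{equation}\label{e6}
kM^2\lesssim\ell^{-1/2}Q^2+\ell DQ+\ell^{1/2}E^2+QE.
\end{equation}

\underline{Step 5: Conclusion}. Add \eqref{e0}, \eqref{e4} and \eqref{e6}, and use \eqref{e4} once more for the term $\ell DQ$. For large $k$ we obtain
\[
Q^2\lesssim\ell Q^{3/2}E^{1/2}+\ell QE+\ell^{1/2}E^2,
\]
and hence $Q\lesssim\ell^2E$. By the definition of $E$, this implies $Q\lesssim\ell^4k^{1/6}S$ when $k$ is large. Then \eqref{basic} gives
\[
|X|_k\lesssim k^{1/6}Q+S\lesssim\ell^4k^{1/3}S\lesssim k^{2/5}S.
\]

It remains to consider $k\ge C_1\nu^{-2}$, that is $\alpha^2\ge C_1k$, for a large constant $C_1$. By \eqref{ell}, $kN^2\lesssim D^2/C_1$ and $k\|\vp\|\lesssim D/C_1$. The second equation of \eqref{frozen} gives $\|\fD\xi\|\lesssim D/C_1+S$. The identity $\CB(\vp)=0$ gives $\|\fD\vp\|^2\lesssim D^2/C_1+D\|\fD\xi\|+DS$. Thus $|X|_k\lesssim D\lesssim S$, which completes the proof.
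\end{proof}

To pass to variable coefficients we follow the classical construction of hypoelliptic parametrices; see \cite[Chapter XXII]{H}. We need the operator-valued Calder\'on--Vaillancourt theorem \cite{CV,Mu} in the following form; see also \cite[Section 18.1]{H}. Let $\mathsf H_1,\mathsf H_2$ be Hilbert spaces. Let $q(x,k)$ be a smooth function with values in the bounded operators from $\mathsf H_1$ to $\mathsf H_2$, such that
\begin{equation}\label{symbol}
\|\pa_x^n\pa_k^lq\|\le C_{n,l}\langle k\rangle^{m+\frac25n-\frac35l}\qquad(n,l\ge0).
\end{equation}
Then $\Op(q)f=\frac1{2\pi}\int e^{ixk}q(x,k)\hat f(k)\,dk$ maps $H^{t+m}(\R;\mathsf H_1)$ to $H^t(\R;\mathsf H_2)$ for every real $t$. Its norm is bounded by a multiple of finitely many $C_{n,l}$, independently of the Hilbert spaces.

Below, $\CF_s(\R)$ denotes the space $\CF_s$ with $I$ replaced by $\R$.

\begin{lemma}\label{lem:high}
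Let $s\in\{1,2\}$ and $k_0\ge2k_*$. There are linear operators $\CR_{\rm high}$ and $\CK_{\rm high}$ on $\CF_s(\R)$ such that
\[
\CL\CR_{\rm high}\Ff\simeq\Ff-\chi(D_x/k_0)\Ff+\CK_{\rm high}\Ff\qquad\text{in }I\times(0,Z),
\]
and, with a constant independent of $k_0$,
\[
\|\CR_{\rm high}\Ff\|_{\CX_{s-2/5}}+\nu^{4/5}\|\CR_{\rm high}\Ff\|_{\CX_s}+k_0^{1/10}\|\CK_{\rm high}\Ff\|_{\CF_s}\lesssim\|\Ff\|_{\CF_s(\R)}.
\]
\end{lemma}
\begin{proof}
Let $\CL(x,k)$ be the symbol of $\CL$, obtained by replacing $\pa_x$ with $ik$. Let $\CL_0(x,k)$ be the triple that appears in \eqref{frozen}. We have $\fD=\sa:\nabla^2+O(\nabla)$. So, writing $S(\cdot)$ for the norm $S$ of a triple, \eqref{L2} gives
\begin{equation}\label{lot}
S\big(\pa_x^n\pa_k^l\CL X\big)\lesssim|k|^{-l}|X|_k,\qquad
S\big(\pa_x^n\pa_k^l(\CL-\CL_0)X\big)\lesssim|k|^{-l-\frac12}|X|_k.
\end{equation}
Here the derivatives act on the symbols only.

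Let $R(x,k)\Ff$ be the solution of \eqref{frozen}. Differentiate \eqref{frozen} in $x$ and $k$. A $k$-derivative that falls on $\nabla\theta$ or $\nabla^2\theta$ produces a term of the same form with an extra factor $O(1/k)$. Hence the derivatives of $R\Ff$ solve problems of the same type. By \eqref{sub}, \eqref{lot} and induction,
\begin{equation}\label{dR}
\big|\pa_x^n\pa_k^lR\Ff\big|_k\lesssim\min\{|k|,\nu^{-2}\}^{\frac25}\,|k|^{\frac25n-\frac35l}S(\Ff).
\end{equation}

Let $\Lambda(k)$ multiply the first entry of a triple by $\langle k\rangle^{1/2}$. Then $\Lambda(D_x)^{-1}$ is an isomorphism from $\CF_s(\R)$ to $H^s(\R;L^2)$. Take $\chi_I\in C_c^\infty(0,L)$ equal to one near $\bar I$, and set
\[
\rho=\chi_I(x)\big(1-\chi(k/k_0)\big),\qquad r=\rho R\Lambda,\qquad \CR_{\rm high}=\Op(r)\Lambda(D_x)^{-1}.
\]
We have $\pa_x\Op(r)=\Op(ikr+\pa_xr)$, and $\pa_xr$ has lower order than $ikr$. So the bounds on $\CR_{\rm high}$ follow from \eqref{dR}.

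Say that a triple-valued symbol $q$ has order $m$ if $\Lambda^{-1}q$ satisfies \eqref{symbol} uniformly in $\nu$ and $k_0$. Then $\Op(q)$ maps $H^{s+m}(\R;L^2)$ to $\CF_s$. Since $\CL$ is a differential operator of order two in $x$, the composition formula is exact:
\[
\CL\Op(r)=\Op\Big(\CL_0r+(\CL-\CL_0)r-i\pa_k\CL\,\pa_xr-\tfrac12\pa_k^2\CL\,\pa_x^2r\Big).
\]
By \eqref{lot} and \eqref{dR}, the last three symbols have orders $-\frac1{10}$, $-\frac15$ and $-\frac45$. They are supported in $|k|\ge k_0/2$. Their operator norms from $H^s(\R;L^2)$ to $\CF_s$ are therefore $O(k_0^{-1/10})$.

Finally, $\CL_0r=\rho\Lambda+\mathfrak n$, where $\mathfrak n$ has order $\frac25$. By \eqref{frozen}, $\mathfrak n^2=0$ and
\begin{equation}\label{null}
i\alpha\,\mathfrak n^0_1+\pa_z\mathfrak n^0_2-(i\alpha)^2\mathfrak n^1_{11}-i\alpha\,\pa_z(\mathfrak n^1_{12}+\mathfrak n^1_{21})-\pa_z^2\mathfrak n^1_{22}=0.
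\end{equation}
With $\pa_x^{-1}=\int_{-\infty}^x$, every symbol $q$ with compact support in $x$ satisfies
\begin{align*}
\Op(i\alpha q)&=\pa_1\big(\Op(q)-\pa_x^{-1}\Op(q_x)\big),\\
\Op\big((i\alpha)^2q\big)&=\pa_1^2\big(\Op(q)-2\pa_x^{-1}\Op(q_x)+\pa_x^{-2}\Op(q_{xx})\big).
\end{align*}
Apply $\Op$ to \eqref{null} and use these identities. We find that $\Op(\mathfrak n)$ is equivalent, in the sense of $\simeq$, to a triple whose entries are constant combinations of the corresponding entries of $\pa_x^{-1}\Op(\mathfrak n_x)$ and $\pa_x^{-2}\Op(\mathfrak n_{xx})$. The symbols $\mathfrak n_x$ and $\mathfrak n_{xx}$ have orders $\frac45$ and $\frac65$, and each $\pa_x^{-1}$ gains one derivative on $I$. These terms thus have norm $O(k_0^{-1/5})$. Since $\Op(\rho\Lambda)\Lambda(D_x)^{-1}=1-\chi(D_x/k_0)$ over $I$, the lemma follows. Taking real parts, we may assume that both operators are real.
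\end{proof}

\subsection{Final estimates}
\underline{\it Proof of Proposition \ref{prop}:} Extend $\Ff\in\CF_s$ to $x\in\R$ by a fixed bounded extension operator in $x$, and set
\[
\CR^0=\CR_{\rm high}+\CR_{\rm low}\,\chi(D_x/k_0).
\]
By Lemmas \ref{lem:low} and \ref{lem:high}, $\CL\CR^0\Ff\simeq\Ff+\CK\Ff$ with
\[
\|\CK\|_{\CF_s\to\CF_s}\le Ck_0^{-1/10}+C(k_0)\nu^{1/2}.
\]
Choose $k_0$ large and then $\nu$ small, so that this norm is at most $\frac12$. The operator $\CR^0$ satisfies \eqref{linest}, and so does $\CR_s=\CR^0(1+\CK)^{-1}$. Moreover $\CL\CR_s\Ff\simeq\Ff$. \qed

\section{Nonlinear problem}
We now prove Theorem \ref{thm}, taking $I=(\gamma/2,L-\gamma/2)$. Write
\[
\CN(Y^a-\xi,\Phi^a+\vp)=\CN(Y^a,\Phi^a)+\CL X+\CT(X).
\]
By \eqref{N} and Taylor's formula, each entry of $\CT(X)$ is a sum of terms $c(x,z,W)\,T$. Here $c$ is uniformly smooth for small $|W|$, and $T$ is one of
\[
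W\otimes W,\qquad W\otimes\nabla W,\qquad W\otimes\pa_xW,\qquad \nabla W\otimes\nabla W.
\]
The last two occur only in the first entry $\CT^0$. The Sobolev embedding in $z$ gives
\[
\sup_z\|W\|_{H^1(I)}\lesssim\|X\|_{\CX_1}.
\]
Also $H^1(I)$ is an algebra that acts by multiplication on $H^{1/2}(I)$. So the first three types of terms are bounded in $\CF_1$ by $C\|X\|_{\CX_1}^2$.

A term $q$ of the last type has the same bound in $L^1_zH^1_x$. Let $q^*=\int_0^ze^{z'-z}q(z')\,dz'$. Then $\|q^*\|_1\lesssim\|q\|_{L^1_zH^1_x}$ and $q=q^*+\pa_zq^*$. Hence
\[
(q,0,0)\simeq\big(q^*,-q^*\otimes(0,1),0\big).
\]
Making this replacement, we obtain $\tilde\CT(X)\simeq\CT(X)$ with $\tilde\CT(0)=0$. The same product estimates show that, in a fixed small ball of $\CX_1$,
\begin{equation}\label{lip}
\|\tilde\CT(X)-\tilde\CT(\bar X)\|_{\CF_1}\lesssim\big(\|X\|_{\CX_1}+\|\bar X\|_{\CX_1}\big)\|X-\bar X\|_{\CX_1}.
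\end{equation}

Let $X^1=-\CR_2\mathbf r$, with $\mathbf r$ from Lemma \ref{lem:res}. By the first bound in \eqref{linest}, $\|X^1\|_{\CX_1}\lesssim\|\mathbf r\|_{\CF_2}\lesssim\nu$. Consider the map
\[
X\longmapsto X^1-\CR_1\tilde\CT(X)
\]
on the ball $\|X-X^1\|_{\CX_1}\le\nu$. By \eqref{linest} and \eqref{lip}, its values lie within $C\nu^{6/5}$ of $X^1$, and its Lipschitz constant is $O(\nu^{1/5})$. It therefore has a fixed point when $\nu$ is small. For this $X$, the pair $(Y,\Phi)=(Y^a-\xi,\Phi^a+\vp)$ satisfies $\CN(Y,\Phi)\simeq0$ and the boundary conditions in \eqref{sys}. Furthermore,
\begin{equation}\label{W}
\|W\|_{L^\infty}+\sup_x\|W\|+\|\nabla W\|_0\lesssim\nu,\qquad |\xi|\lesssim\min\{\nu z,\nu^{1/2}\},
\end{equation}
where the last bound follows by integrating $\xi_z$.

We return to the physical variables. The functions $Y,\Phi$ belong to $C^1\cap H^2$. They satisfy $Y_z\sim1$ and $\nu Y(x,Z)=y_*(x)+O(\nu)$. So $(x,z)\mapsto(x,\nu Y)$ is a diffeomorphism of class $C^1\cap H^2$ onto a domain containing $\Omega_{2\gamma/3}$. The computations of Section 2.1 remain valid in weak form at this regularity. Hence the fields \eqref{fields} belong to $C^0\cap H^1$, and they are a weak solution of \eqref{scalar} and of the momentum equation, for some pressure. Local regularity for the Stokes and Laplace equations with Dirichlet conditions shows that they are smooth in $\overline{\Omega_\gamma}$. Thus they solve \eqref{mhd}--\eqref{bc}.

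It remains to prove \eqref{est}. Denote the right-hand sides of \eqref{fields} by $(\FU,\FH)=\CU(V)$. Put $\CU^I=(\FU^I,\FH^I)$ and $\CU^b=(u^b,0,h^b,0)$, as functions of $(x,y)$ and $(x,Y)$ respectively. Then
\[
\CU(V^I(x,\nu z))=\CU^I(x,y^I(x,\nu z)),\qquad \CU(V^p)-\CU(V^I(x,0))=\CU^b(x,Y^p).
\]
At the point $y=\nu Y(x,z)$ we can therefore write $\mathbf R^\vep=\mathbf R_1+\mathbf R_2+\mathbf R_3$, where
\begin{gather*}
\mathbf R_1=\CU(V)-\CU(V^I(x,\nu z))-\CU(V^p)+\CU(V^I(x,0)),\\
\mathbf R_2=\CU^I(x,y^I(x,\nu z))-\CU^I(x,\nu Y),\qquad \mathbf R_3=\CU^b(x,Y^p)-\CU^b(x,Y).
\end{gather*}
By the definition of $(Y^a,\Phi^a)$ and by \eqref{W}, the vector $V-V^I(x,\nu z)-V^b$ is $O(\nu)$ in $L^\infty$, and its $z$-derivative is $O(\nu)$ in $L^2$. Moreover,
\begin{gather*}
|\nu Y-y^I(x,\nu z)|\lesssim\nu,\qquad |Y_z-y^I_\psi(x,\nu z)|\lesssim\varpi,\\
|Y-Y^p|\lesssim\nu\langle z\rangle^2,\qquad |Y_z-Y^p_z|\lesssim\nu\langle z\rangle.
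\end{gather*}
We have $Y\sim Y^p\sim z$, and both $V^b$ and $\CU^b$ decay rapidly. The mean value theorem now gives $\|\mathbf R_i\|_{L^\infty}+\|\pa_z\mathbf R_i\|_{L^2(dx\,dz)}\lesssim\nu$ for $i=1,2,3$. Since $\pa_y=\nu^{-1}h\pa_z$ and $dy=\nu Y_z\,dz$, this is \eqref{est}. The proof of Theorem \ref{thm} is complete. \qed

\section{Appendix}
\underline{\it Proof of Corollary \ref{cor}:} The stream functions $\sqrt{2x}\,(F,B)(\eta)$, with $\eta=Y/\sqrt{2x}$, solve \eqref{prandtl} with constant pressure. Clearly \eqref{A1} holds. We check the other assumptions, and then apply Theorem \ref{thm} on a slightly larger rectangle.

Let $p=F''$, $q=B''$ and $b=B'(0)>0$. Differentiating the second equation of \eqref{GC} gives
\begin{equation}\label{pq}
\mu p'=-Fp+Bq,\qquad \ka q'=-Fq+Bp,\qquad p(0)>0,\quad q(0)=0.
\end{equation}
This linear system is cooperative as long as $B\ge0$. By continuation, $p,q>0$ for $\eta>0$. Hence $F'\ge0$ and $B'\ge b$, which gives \eqref{A2}. Also $B^2(F/B)'=\ka q>0$, so $F/B$ increases strictly from the value $0$.

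Suppose that $F=B$ at some $\eta_1>0$; this is the case if $U_\infty>H_\infty$. For $\eta\ge\eta_1$ we have $F'>(F/B)B'\ge B'$, and $F-B$ grows at least linearly. From
\[
(\mu p+\ka q)'=-(F-B)(p+q)
\]
we see that the solution is global, and that $p$, $q$ and all their derivatives have Gaussian decay.

The function $r=F'-B'$ is negative at $0$ and positive on $[\eta_1,\infty)$, and $r'(0)>0$. By \eqref{pq},
\[
r''=c(\eta)r'+\Big(\frac1\mu-\frac1\ka\Big)(B-F)p
\]
for a continuous function $c$. So $e^{-\int c}r'$ is monotone on $[0,\eta_1]$. If it is nondecreasing, then $r'>0$ there. If it is nonincreasing, and $r'\le0$ at a zero of $r$, then $r(\eta_1)\le0$, which is false. In both cases $r'>0$ at every zero of $r$. This proves \eqref{A3}.

For existence, solve the initial value problem with $F''(0)=1$ and $B'(0)=b$. The set of $b>0$ for which $F$ exceeds $B$ somewhere is open. On this set the ratio $H_\infty/U_\infty=\lim B/F$ is positive, and it is continuous in $b$ by the Gaussian decay. For $b=0$ we have $B\equiv0$, and $F$ is the Blasius solution. So the set contains all small $b$, and $H_\infty/U_\infty\le B(1)/F(1)\to0$ as $b\to0$. Thus every small ratio occurs. The scaling $(F,B)\mapsto\lambda(F,B)(\lambda\eta)$ adjusts $U_\infty$.

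If $\mu=\ka$, we may rescale so that both equal one. Then \eqref{pq} gives $(F\pm B)''=\exp\big(-\int_0^\eta(F\mp B)\big)$. The solution is therefore global for every $b>0$, and
\[
r(\infty)=-b+\int_0^\infty\exp\Big(-\int_0^\eta(F+B)\Big)d\eta.
\]
Since $F+B\ge b\eta$, this quantity is continuous in $b$ and negative for large $b$. It is positive for small $b$. As $b$ increases to its first zero, $1-H_\infty/U_\infty\le r(\infty)/b\to0$. Hence every ratio in $(0,1)$ occurs. \qed

\end{document}
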